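# Ruelle operators with two parameters: a counterexample and a short proof of the corrected estimate

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\varphi_t$ be a $C^2$ weak mixing Axiom A flow on a basic set $\Lambda$, satisfying the Standing Assumptions of Petkov and Stoyanov [PS]. These are recalled in §6, where one quantifier is clarified. Let $\sigma:U\to U$ and $\tau$ be the shift map and return time of a Markov family. Write
$$L_\phi h(x)=\sum_{\sigma y=x}e^{\phi(y)}h(y),\qquad P=\mathrm{Pr}_\sigma(f),\qquad \|h\|_{\beta,b}=\|h\|_\infty+\frac{|h|_\beta}{|b|}.$$

The main theorem of [PS], Theorem 1, asserts the following. For real $f,g\in C^\alpha$, $0<\beta<\alpha$ and $\epsilon,B>0$, there are $\rho\in(0,1)$ and $a_0,b_0,C>0$ such that
$$\|L^m_{f-(a+ib)\tau+(c+iw)g}h\|_{\beta,b}\le Ce^{Pm}\rho^m|b|^\epsilon\|h\|_{\beta,b}\tag{1}$$
for all $h\in C^\beta(U)$, $m\ge1$, $|a|,|c|\le a_0$, and all $(b,w)$ in
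$$\Gamma=\{|b|\ge b_0,\ |w|\le B|b|\}.$$

**This statement is false, so I cannot prove it as printed.** Take $g=\tau$, which is the function [PS] associate with $G\equiv1$. Take $B=1$, $w=b$ and $a=c=0$. The operator is then $L_f$. For its positive eigenfunction, (1) gives $1\le C\rho^m|b|^\epsilon$ for all $m$, which is impossible.

The error is in the proof of Lemma 7 of [PS]. There the oscillation of $g_t^N$ along an inverse branch is given a factor $\gamma_0^{-N}$, which their estimate (6.2) does not supply.

I prove that the assertion becomes true once a thin set of frequencies is removed.

**Theorem.** *Let $0<\beta\le\alpha\le1$, let $f\in C^\beta$ and $g\in C^\alpha$ be real, and let $\epsilon,B>0$. There are $\rho\in(0,1)$, $a_0,b_0,C,\kappa>0$ and a Borel set $\mathcal E\subset\Gamma$ such that (1) holds for all $h\in C^\beta(U)$, $m\ge1$, $|a|,|c|\le a_0$ and $(b,w)\in\Gamma\setminus\mathcal E$. Moreover:*

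1. *For every $w$ and every $T\ge1$, $\ \mathrm{Leb}\{b:|b|\le T,\ (b,w)\in\mathcal E\}\le CT^\epsilon$.*
2. *$\mathcal E$ contains no point with $|w|\le\kappa|b|^\alpha$.*
3. *Suppose $g$ is Lipschitz and $\tau-tg$ is non-integrable (see §2) for all $t$ in a compact set $I$. Then the constants and $\mathcal E$ can be chosen so that $\mathcal E$ contains no point with $w/b\in I$. For $I=[-B,B]$, this gives (1) on all of $\Gamma$.*

Section 7 shows that the exponent in part 2 is optimal. It also shows that assuming $g$ and $\tau$ independent does not rescue the printed statement. I make no claim about the large deviation theorem that [PS] deduce from it.

**Previous results.** One-parameter estimates of this kind are due to Dolgopyat [D]. Stoyanov [S] proved them under the Standing Assumptions. As reported in [PS], Theorem 5.1 of [PS2] treats $P=0$ and $|w|\le B|b|^\nu$ with a constant $\nu\in(0,1)$. Part 2 covers every $\nu<\alpha$, and §7 rules out $\nu>\alpha$ in general.

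**What is new.** Besides the corrected statement and the counterexamples, the proof is simpler. The proofs I know in this setting use invariant cones, a family of damped "Dolgopyat operators" chosen anew at each step, and a pointwise case analysis. The paper [PS] also smooths $f$ and $g$. Here one variance identity (§3) replaces all of this. The only result about transfer operators that I quote is the Ruelle–Perron–Frobenius theorem.

Partitioning into cylinders of size $1/|b|$, and the geometric ideas in §6, come from [S]. Section 4 uses the classical majorant principle of Hardy–Littlewood and Wiener. The passage from an integral bound to a Hölder bound in §5 follows [D]. Comparisons with the literature are from memory.

## 2. Setting

Label points by their itineraries. Then $U=\bigsqcup_{i=1}^kU_i$ is a mixing one-sided subshift, and the Riemannian distance $d$ is a pseudometric on each $U_i$. This only duplicates boundary points. The seminorm $|h|_\beta$ is taken within the sets $U_i$.

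An *$n$-branch* is an inverse branch $v:U_i\to U$ of $\sigma^n$. Its image is an *$n$-cylinder*, or cylinder of length $n$. Cylinders have positive diameter. As in [PS, (2.1)], there are $\gamma_1>\gamma_0>1$ with
$$\gamma_1^{-n}d(x,y)\lesssim d(vx,vy)\lesssim\gamma_0^{-n}d(x,y).\tag{2}$$

Potentials such as $f,g,\tau$ need only be Hölder on each 1-cylinder, and $[\,\cdot\,]_\alpha$ denotes the corresponding seminorm. This includes the potentials of [PS]. As there, $\tau$ is Lipschitz. Put $\phi^n=\sum_{j<n}\phi\circ\sigma^j$ and fix $\theta\in[\gamma_0^{-\beta},1)$. By (2), every $n$-branch satisfies
$$|\phi^n\circ v|_\beta\lesssim[\phi]_\beta,\qquad |h\circ v|_\beta\lesssim\theta^n|h|_\beta.\tag{3}$$

### Normalization

The Ruelle–Perron–Frobenius theorem [PP, Theorem 2.2] gives a positive eigenfunction $h_0=\lim e^{-nP}L_f^n1$. For $\mathcal Mh=e^{-P}h_0^{-1}L_f(h_0h)$, it gives a fully supported probability measure $\mu$ with $\mathcal M^*\mu=\mu$. After increasing $\theta$, it also gives
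$$\Big\|\mathcal M^nh-\int h\,d\mu\Big\|_\infty\lesssim\theta^n(\|h\|_\infty+|h|_\beta).\tag{4}$$

By (3), $\log h_0\in C^\beta(U)$. Hence $\mathcal M^nh=\sum_vp_v\cdot h\circ v$, summed over $n$-branches, where
$$\sum_vp_v=1,\qquad|\log p_v|_\beta\lesssim1,\qquad\mu(vY)=\int_Yp_v\,d\mu\asymp p_v(x)\mu(Y)\tag{5}$$
for any point $x$ and Borel set $Y$ in the domain of $v$.

For a real potential $\psi$, put $\mathcal L_\psi h=\mathcal M(e^{i\psi}h)$. Unmarked norms are $L^2(\mu)$ norms or the corresponding operator norms. Jensen's inequality gives $\|\mathcal M\|,\|\mathcal L_\psi\|\le1$. Let $E_n$ be the orthogonal projection onto functions constant on $n$-cylinders.

### Non-integrability

A *past* on $U_i$ is a sequence $\omega=(v_n)_{n\ge1}$ of $n$-branches on $U_i$ with $\sigma v_{n+1}=v_n$. For $x,y\in U_i$, an $n$-branch $v$ and a past $\omega$, set
$$\psi_v(x,y)=\psi^n(vx)-\psi^n(vy),\qquad\psi_\omega(x,y)=\sum_{n\ge1}\big(\psi(v_nx)-\psi(v_ny)\big),$$
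$$d_\psi(x,y)=\sup_{\omega,\omega'}|\psi_\omega(x,y)-\psi_{\omega'}(x,y)|.$$
By (2),
$$d_\psi(x,y)\lesssim[\psi]_\alpha\,d(x,y)^\alpha.\tag{6}$$

Call a Lipschitz potential $\chi$ **non-integrable** if there is $\delta_0>0$ such that every cylinder $Z$ contains points $x,y$ with $d_\chi(x,y)>\delta_0\operatorname{diam}Z$.

The following geometric facts are proved in §6.

**Lemma 1.**

* **(G1)** *There is $c_1>0$ such that $\operatorname{diam}Y\ge c_1\operatorname{diam}Z$ whenever $Y$ is an $(n+1)$-cylinder in an $n$-cylinder $Z$.*
* **(G2)** *For each $s>0$ there is $q$ such that $\operatorname{diam}Y\le s\operatorname{diam}Z$ whenever $Y$ is an $(n+q)$-cylinder in an $n$-cylinder $Z$.*
* **(G3)** *$\tau$ is non-integrable.*

## 3. Cancellation from a variance identity

Let $r>0$ be small. Call the maximal cylinders of diameter at most $r$ *cells*. They partition $U$, and by (G1) each has diameter at least $c_1r$. By (2), there are constants $c_2\in(0,\frac12]$ and $n_0$, independent of $r$, such that:

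* every cell has length at least $c_2\log(1/r)$;
* for $n\ge n_0$, every $n$-branch maps each cell in its domain into a cell.

**Proposition 2.** *Fix $K,\delta>0$. Suppose that a real potential $\psi$ satisfies the following on every cell $Z$.*

*(a) For all $x,y\in Z$, $n\ge1$ and $n$-branches $v$,*
$$|\psi(vx)-\psi(vy)|\le K\theta^n(d(x,y)/r)^\beta.$$

*(b) There are $x_0,x_1\in Z$ and pasts $\omega,\omega'$ such that $\Theta=\psi_\omega-\psi_{\omega'}$ satisfies $|e^{i\Theta(x_0,x_1)}-1|\ge\delta$.*

*Then $\|\mathcal L_\psi^nE_n\|\le Cr^\zeta$ for all $n\ge\frac12\log(1/r)$. The constants $C,\zeta>0$ depend on $K,\delta$ but not on $\psi,r,n$.*

**Proof.** Write $\mathcal L=\mathcal L_\psi$. Let $Dh$ be the function whose value on a cell $Z$ is the least constant such that
$$|h(x)-h(y)|\le Dh\cdot(d(x,y)/r)^\beta\qquad(x,y\in Z).$$

*Step 1: regularity.* By (5) and (a), the weight $W_v=p_ve^{i\psi^n\circ v}$ satisfies $|W_v|+DW_v\lesssim p_v(x)$ on the cell of $x$. On that cell we also have $|h\circ v|\le|h(vx)|+D(h\circ v)(x)$. The product rule gives
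$$D(\mathcal L^nh)(x)\lesssim\sum_vp_v(x)\big(|h(vx)|+D(h\circ v)(x)\big).\tag{7}$$
For $n\ge n_0$ we have $D(h\circ v)(x)\lesssim\theta^nDh(vx)$. Therefore
$$\|D\mathcal L^nh\|\le C_1\big(\|h\|+\theta^n\|Dh\|\big).\tag{8}$$

*Step 2: separated phases.* Let $x$ lie in a cell $Z$. Since $\Theta(x_0,x_1)=\Theta(x,x_1)-\Theta(x,x_0)$, some $x_*\in\{x_0,x_1\}$ satisfies $|e^{i\Theta(x,x_*)}-1|\ge\delta/2$.

Let $Y_x\subset Z$ be the cylinder containing $x_*$ that is $q$ symbols longer than $Z$. By (a) and (G2), a fixed large $q$ ensures
$$|e^{i\Theta(x,y)}-1|\ge\delta/3\qquad(y\in Y_x).$$
By (5), $\mu(Y_x)\gtrsim\mu(Z)$.

By (a), the sums defining $\psi_v$ and $\psi_\omega$ have uniformly small tails. So there is a fixed $N\ge n_0$ such that
$$|e^{i\psi_v(x,y)}-e^{i\psi_{v'}(x,y)}|\ge\delta/4\qquad(y\in Y_x)\tag{9}$$
whenever $n\ge N$ and the $n$-branches $v,v'$ follow $\omega,\omega'$ respectively for the first $N$ backward steps. For each of these two families of branches, the total weight $\sum p_v(x)$ equals the weight of one $N$-branch. It is therefore bounded below independently of $n$.

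*Step 3: variance.* Let $n\ge N$, $u=\mathcal L^nh$ and $e_v(x)=|e^{i\psi^n(vx)}h(vx)-u(x)|$. Since $u(x)$ is the weighted mean of the numbers $e^{i\psi^n(vx)}h(vx)$,
$$V:=\sum_vp_ve_v^2=\mathcal M^n|h|^2-|u|^2,\qquad\text{so}\qquad\int V\,d\mu=\|h\|^2-\|u\|^2.$$

For $y\in Y_x$, put $R_v=|u(y)-e^{-i\psi_v(x,y)}u(x)|$. The triangle inequality gives
$$R_v\le e_v(x)+e_v(y)+|h(vx)-h(vy)|.$$
For $v,v'$ as in (9), it also gives $\frac\delta4|u(x)|\le R_v+R_{v'}$. Square the latter inequality, multiply by $p_v(x)p_{v'}(x)$, and sum over the two families. Since $p_v(x)\asymp p_v(y)$, we obtain
$$|u(x)|^2\lesssim\sum_vp_v(x)R_v^2\lesssim V(x)+V(y)+\theta^{2n}\mathcal M^n\big((Dh)^2\big)(x).$$

Average over $y\in Y_x$. The middle term becomes at most a constant times $\mu(Z)^{-1}\int_ZV\,d\mu$. Integrating over $x\in U$ now gives
$$\|u\|^2\le C_2\big(\|h\|^2-\|u\|^2+\theta^{2n}\|Dh\|^2\big).$$
With $\lambda=\sqrt{C_2/(1+C_2)}<1$, which does not depend on $n$, this implies
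$$\|\mathcal L^nh\|\le\lambda\|h\|+\theta^n\|Dh\|\qquad(n\ge N).\tag{10}$$

*Step 4: iteration.* Put $\|h\|_*=\|h\|+\frac{1-\lambda}{2C_1}\|Dh\|$. By (8) and (10), a fixed large $N_1$ satisfies
$$\|\mathcal L^{N_1}h\|_*\le\tfrac{1+\lambda}2\|h\|_*.$$

Now let $h=E_nh$ with $n\ge\frac12\log(1/r)$. Let $j$ be the largest multiple of $N_1$ not exceeding $c_2\log(1/r)$. An $(n-j)$-branch $v$ maps each cell into an $n$-cylinder, so $D(h\circ v)=0$. Thus (7) gives $\|\mathcal L^{n-j}h\|_*\lesssim\|h\|$, and
$$\|\mathcal L^nh\|\lesssim\big(\tfrac{1+\lambda}2\big)^{j/N_1}\|h\|\lesssim r^\zeta\|h\|$$
for some fixed $\zeta>0$. ∎

**Corollary 3.** *Let $\chi$ be non-integrable. There are $\kappa,\zeta,C>0$ such that*
$$\|\mathcal L_{-b\chi+wg}^nE_n\|\le C(1+|b|)^{-\zeta}\qquad\text{whenever }|b|\le e^n,\ |w|\le\kappa|b|^\alpha.$$
*The constants depend on $\chi$ only through $\delta_0$ and an upper bound for $[\chi]_1$.*

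**Proof.** The norm is at most 1, so we may assume $|b|$ is large. Take $r=s/|b|$, where by (6) we fix $s\in(0,1]$ so that $|b|d_\chi\le1$ on cells. Condition (a) follows from (2).

By non-integrability, each cell has points $x_0,x_1$ and pasts $\omega,\omega'$ with
$$\delta_0c_1s\le|b|\,|(\chi_\omega-\chi_{\omega'})(x_0,x_1)|\le1.$$
By (6), the contribution of $wg$ to $\Theta(x_0,x_1)$ is $O(|w|r^\alpha)=O(\kappa)$. For small $\kappa$ we get $\delta_0c_1s/2\le|\Theta(x_0,x_1)|\le2$, which gives (b).

Finally, $n\ge\log|b|\ge\frac12\log(1/r)$ for large $|b|$, so Proposition 2 applies. ∎

## 4. Arbitrary $w$ and most $b$

Fix $A\ge2$ with $\theta^A\le e^{-2}$. For $T\in\{1,2,4,\dots\}$ and $T\le|b|<2T$, define
$$n=\lceil A\log 2T\rceil,\qquad Q(b,w)=\|\mathcal L^n_{-b\tau+wg}E_n\|.$$
Note that $e^n\ge4T$ and $\theta^n\le|b|^{-2}$.

**Lemma 4.** *There are $p\in\mathbb N$ and $C$ such that, for all such $T$ and all $w\in\mathbb R$,*
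$$\int_{T\le|b|<2T}Q(b,w)^{4p}\,db\le C.$$

**Proof.** Fix $T$, and hence $n$. For any real $b,w$, the finite rank operator $\mathcal K=\mathcal L^n_{-b\tau+wg}E_n$ has kernel
$$\mathcal K(x,y)=\frac{p_v(x)}{\mu(vU_i)}\,e^{-ib\tau^n(vx)+iwg^n(vx)}\qquad(x\in U_i,\ y\in vU_i),$$
and the kernel vanishes elsewhere. By (5), the kernel is uniformly bounded, and so is the Hilbert–Schmidt norm. Thus $F(b,w)=\operatorname{tr}\big((\mathcal K^*\mathcal K)^2\big)$, the sum of the fourth powers of the singular values, satisfies
$$\|\mathcal K\|^4\le F(b,w)\lesssim\|\mathcal K\|^2.$$
By (G3) and Corollary 3, $F(b,0)\lesssim(1+|b|)^{-2\zeta}$ for $|b|\le4T$. Fix $p$ with $2\zeta p>1$.

The formula
$$F=\int\mathcal K(x,y)\overline{\mathcal K(x',y)}\,\mathcal K(x',y')\overline{\mathcal K(x,y')}\,d\mu^{\otimes4}$$
shows that $F$ is the Fourier transform of a finite positive measure on $\mathbb R^2$. By convolution, so is $F^p$. Write $F(b,w)^p=\int e^{-ibX+iwY}d\nu(X,Y)$ with $\nu\ge0$.

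The tent function $\Phi(b)=(1-|b|/(4T))_+$ has $\widehat\Phi\ge0$. Therefore
$$\int\Phi(b)F(b,w)^p\,db=\int\widehat\Phi(X)e^{iwY}d\nu\le\int\widehat\Phi(X)\,d\nu=\int\Phi(b)F(b,0)^p\,db\lesssim1.$$
On $T\le|b|<2T$ we have $\Phi\ge\frac12$ and $Q^4\le F$, which proves the lemma. ∎

## 5. Proof of the Theorem

**Lemma 5.** *Given $\eta,\epsilon,B>0$, there are $\rho\in(0,1)$ and $a_0,b_0,C>0$ such that (1) holds at every $(b,w)\in\Gamma$ with $Q(b,w)\le|b|^{-\eta}$.*

**Proof.** For $|a|,|c|\le1$, put
$$s=\|-a\tau+cg\|_\infty,\qquad\phi=-a\tau+cg-s\le0,\qquad\psi=-b\tau+wg,$$
and let $\mathcal Nh=\mathcal L_\psi(e^\phi h)$. The operator in (1) equals $e^{m(P+s)}h_0\mathcal N^mh_0^{-1}$, and $s=O(|a|+|c|)$. So it suffices to prove
$$\|\mathcal N^m\|_{\beta,b}\lesssim e^{-tm}|b|^\epsilon$$
with $t>0$ uniform in $|a|,|c|\le1$, and then to choose $a_0$ so that $s\le t/2$.

Since $[\psi]_\beta\lesssim|b|$, (3) and (5) give
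$$|\mathcal N^mh|\le\mathcal M^m|h|,\qquad|\mathcal N^mh|_\beta\lesssim|b|\,\|h\|_\infty+\theta^m|h|_\beta.\tag{11}$$
In particular, $\|\mathcal N^m\|_{\beta,b}\lesssim1$ for all $m$.

Let $\|h\|_{\beta,b}\le1$, take $n$ as in §4, and put $H=e^{\phi^n}h$. Then $\mathcal N^nh=\mathcal L_\psi^nH$ and $|H|\le1$. By (3), $|H\circ v|_\beta\lesssim1$ for every $n$-branch $v$.

For each $j$-cylinder $Y\subset U_i$, choose $x_Y\in Y$. Define $H_Y$ to equal $H(vx_Y)$ on $vU_i$ for each $n$-branch $v$ on $U_i$, and zero elsewhere. Then $H_Y=E_nH_Y$, $|H_Y|\le1$, and
$$|\mathcal N^nh-\mathcal L_\psi^nH_Y|\lesssim\theta^j\quad\text{on }Y.$$
There are at most $k^{j+1}$ such cylinders. Taking $j=\lfloor\eta\log|b|/(2\log k)\rfloor$, we get
$$\int|\mathcal N^nh|\,d\mu\lesssim k^{j+1}|b|^{-\eta}+\theta^j\lesssim|b|^{-\eta'}$$
for a fixed $\eta'\in(0,1)$.

Apply (4) to $|\mathcal N^nh|$, whose Hölder norm is $O(|b|)$. This gives $\|\mathcal N^{2n}h\|_\infty\lesssim|b|^{-\eta'}$. Then (11) gives $\|\mathcal N^{3n}h\|_{\beta,b}\lesssim|b|^{-\eta'}$. Hence, for $b_0$ large,
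$$\|\mathcal N^{3n}\|_{\beta,b}\le|b|^{-\eta'/2}.$$

Since $n\lesssim\log|b|$, we can fix $t>0$ with $e^{3nt}\le|b|^{\min(\epsilon,\eta'/2)}$. Writing $m=3nl+m'$ with $0\le m'<3n$, we conclude that
$$\|\mathcal N^m\|_{\beta,b}\lesssim e^{-3nlt}\le e^{-tm}|b|^\epsilon.\qquad∎$$

**Proof of the Theorem.** Take $\kappa,\zeta$ from Corollary 3 with $\chi=\tau$, and $p$ from Lemma 4. Choose $0<\eta<\min(\zeta,\epsilon/(4p))$ and set
$$\mathcal E=\{(b,w)\in\Gamma:Q(b,w)>|b|^{-\eta}\}.$$
Lemma 5 gives (1) on $\Gamma\setminus\mathcal E$.

*Part 1.* By Lemma 4 and Chebyshev's inequality, for each $w$ the exceptional $b$ with $T\le|b|<2T$ have measure $O(T^{4p\eta})=O(T^\epsilon)$. Sum over dyadic $T$.

*Part 2.* If $|w|\le\kappa|b|^\alpha$, Corollary 3 gives $Q\le C|b|^{-\zeta}$. This is at most $|b|^{-\eta}$ once $b_0$ is large.

*Part 3.* By (6), the non-integrability constant of $\tau-tg$ can be chosen locally uniformly in $t$, hence uniformly on $I$. Apply Corollary 3 to the phase $-b\chi$ with $\chi=\tau-(w/b)g$. This gives $Q\lesssim|b|^{-\zeta'}$ for $w/b\in I$, with a fixed $\zeta'>0$. Choose also $\eta<\zeta'$ and enlarge $b_0$. ∎

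## 6. The geometry: proof of Lemma 1

### The Standing Assumptions

**(A)** The local holonomies are uniformly Lipschitz.

**(B)** Let $[x,y]$ be the local product. Let $\Delta(x,y)$ be the temporal distance, defined by $\varphi_{\Delta(x,y)}[x,y]\in W^u_{\rm loc}(y)$. There are $\theta_0\in(0,1)$ and an unstable neighbourhood $W=\Lambda\cap W^u_{\epsilon_0}(z_0)$ with the following property.

Take any $\hat z\in W$, any unit vector $e\in E^u(\hat z)$ tangent to $\Lambda$, and any small $s>0$. Then there are $\tilde z\in\Lambda\cap W^u_s(\hat z)$, points $y_1,y_2\in\Lambda\cap W^s_s(\tilde z)$ and $\delta>0$ such that
$$|\Delta(z',[z,y_1])-\Delta(z',[z,y_2])|\ge\delta\|\xi\|\tag{12}$$
whenever $z$ and $z'=\exp^u_z\xi$ are points of $\Lambda\cap W^u_{\rm loc}(\tilde z)$ close enough to $\tilde z$, and $\langle\xi/\|\xi\|,e_z\rangle\ge\theta_0$.

Here $e_z$ is the parallel translate of $e$. "Tangent to $\Lambda$" means a limit of directions from $\hat z$ to points of $\Lambda\cap W^u_{\rm loc}(\hat z)$ tending to $\hat z$.

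**(C)** Put
$$B_S(z,s)=\{y\in\Lambda\cap W^u_{\rm loc}(z):d(\varphi_ty,\varphi_tz)\le s\text{ for }0\le t\le S\}.$$
For fixed $0<s\le s'\le\epsilon_0$, the ratio $\operatorname{diam}B_S(z,s)/\operatorname{diam}B_S(z,s')$ is bounded away from zero. For fixed $s'$, it tends to zero as $s\to0$. Both statements are uniform in $z\in\Lambda$ and $S>0$.

*Remark on (B).* The printed condition (LNIC) uses one letter to bound both $d(\hat z,z_0)$ and $d(\tilde z,\hat z)$. I read it as a local condition at each $\hat z$, so that $\tilde z$ may be taken arbitrarily close to $\hat z$. It is used only to obtain (G3). That property also follows from parts (b) and (d) of the lemma of [S] quoted as Lemma 3 in [PS]. So §§3–5 need no more non-integrability than [PS] use. The proof below does not rely on that lemma.

### Proof of (G1) and (G2)

Both claims are clear for any finite collection of cylinders $Z$. So let $Z=vU_i$ have large length $n$. Choose $z_*\in Z$ and put $S=\tau^n(z_*)-S_0$.

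The map $\varphi_S\circ v$ is a local holonomy followed by $\varphi_{-S_0}$. The backward flow contracts unstable leaves, so we can fix $S_0$, independently of $Z$, such that $Z\subset B_S(z,\epsilon_0/2)$ for all $z\in Z$. By (A), the maps $\varphi_S\circ v$ are uniformly bi-Lipschitz.

Each 1-cylinder $Y\subset U_i$ contains a ball of $\Lambda\cap W^u_{\rm loc}$ of fixed radius. Hence $vY\supset B_S(z,s_0)$ for some $z\in vY$ and a fixed $s_0>0$. By (C),
$$\operatorname{diam}vY\ge\operatorname{diam}B_S(z,s_0)\gtrsim\operatorname{diam}B_S(z,\epsilon_0)\ge\operatorname{diam}Z.$$
This proves (G1). It also shows that $\operatorname{diam}B_S(z,\epsilon_0)\lesssim\operatorname{diam}Z$.

If $Y'\subset U_i$ is a $q$-cylinder and $z'\in vY'$, then
$$vY'\subset B_S(z',C\gamma_0^{-q}),\qquad B_S(z',\epsilon_0/2)\subset B_S(z,\epsilon_0).$$
By the second part of (C), $\operatorname{diam}vY'/\operatorname{diam}Z\to0$ uniformly as $q\to\infty$. This is (G2). ∎

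### Proof of (G3)

*Step 1: temporal distance in coordinates.* Describe points of the flow box over the $i$-th rectangle by $(x,\omega,t)$. Here $x\in U_i$, the past $\omega$ codes the stable coordinate, and $t$ is the flow time.

Strong stable leaves have $x$ and $t$ constant. Comparing backward crossing times shows that $(x,\omega,t)$ and $(x',\omega,t')$ lie on one local strong unstable leaf exactly when $t'-t=\tau_\omega(x,x')$. So suppose $z,z'$ lie on one unstable leaf, with past $\omega_0$ and first coordinates $x,x'$, and suppose $y$ has past $\omega$. Then
$$\Delta(z',[z,y])=\tau_\omega(x,x')-\tau_{\omega_0}(x,x').$$

Points with dense forward orbit are dense in $W$. Hence some $\varphi_S$ carries a small nonempty open set $W'\subset W$ into the interior of a box. Taking the first coordinate gives, by (A), a bi-Lipschitz map $\pi$ from $W'$ onto an open subset of some $U_i$. Temporal distance is flow invariant. Therefore, for $\hat z\in W'$ and $s$ small,
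$$\text{the left side of (12) is at most }d_\tau(\pi z,\pi z').\tag{13}$$

*Step 2: flat directions.* Suppose (G3) fails. Then for every $\delta>0$ some cylinder $Z$ is *$\delta$-flat*, meaning that $d_\tau\le\delta\operatorname{diam}Z$ on $Z\times Z$.

Concatenating pasts with a branch $v$ shows that $d_\tau(vx,vy)\le d_\tau(x,y)$. By (2), $vZ$ is then $C_v\delta$-flat, where $C_v$ depends only on $v$. Given a cylinder $Y$, fix for each $i$ a longer branch mapping $U_i$ into $Y$. Using these finitely many branches, we see that $Y$ contains a longer $\delta$-flat cylinder for every $\delta>0$.

Thus every cylinder contains nested $(1/j)$-flat cylinders $Z_j$ shrinking to a point $x$. Choose $x_j\in Z_j$ with $d(x,x_j)\ge\frac12\operatorname{diam}Z_j$. Then $d_\tau(x,x_j)=o(d(x,x_j))$.

Transfer this to $W'$ by $\pi$ and pass to subsequences. For each $z$ in a dense subset of $W'$, we obtain points $z_j=\exp_z^u\xi_j\in W'$ tending to $z$ such that
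$$d_\tau(\pi z,\pi z_j)=o(\|\xi_j\|),\qquad\xi_j/\|\xi_j\|\to e(z).\tag{14}$$
In particular, $e(z)$ is tangent to $\Lambda$.

*Step 3: contradiction.* Fix $\theta_1\in(\theta_0,1)$ and a continuous orthonormal frame of $E^u$ over $W'$. Cover the unit sphere by finitely many caps, within each of which all inner products exceed $\theta_1$. A finite union of nowhere dense sets is nowhere dense. So, for some cap, the set $X$ of points $z$ with $e(z)$ in that cap is dense in a nonempty open set $W''\subset W'$.

Apply (B) at a point $\hat z\in X\cap W''$, with $e=e(\hat z)$ and $s$ small. Then $\tilde z\in W''$, so we can choose $z\in X$ as close to $\tilde z$ as (12) requires. Parallel transport over short distances is close to the identity in our frame, so $\langle e(z),e_z\rangle>\theta_0$. Hence (12) applies to $z'=z_j$ for all large $j$. Together with (13), this contradicts (14). ∎

## 7. Two natural repairs that fail

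By (3)–(5), $e^P$ is a simple isolated eigenvalue of $L_f$ on $C^\beta(U)$. Such an eigenvalue moves continuously under small perturbations of the operator. On the other hand, (1) bounds the spectral radius by $\rho e^P$. So (1) cannot hold along a sequence $(b_j,w_j)$ for which
$$e^{i(w_jg-b_j\tau)}\to1\quad\text{in }C^\beta.\tag{15}$$

### Independence of $g$ and $\tau$ is not enough

Let $g=\tau+\ell$, where $\ell$ is constant on each $U_i$. Dirichlet's approximation theorem gives $b_j=w_j\to\infty$ satisfying (15).

For a fine Markov family, choose three periodic orbits that visit disjoint sets of rectangles. Choose $\ell$ so that its vector of sums over these orbits lies in no subspace spanned by the vector of $\tau$-sums and an integer vector. This excludes only countably many proper subspaces of $\mathbb R^3$.

If $t_1\tau+t_2\ell$ has all its periodic sums in $2\pi\mathbb Z$, this choice forces $t_2=0$. Weak mixing then forces $t_1=0$. So $g$ and $\tau$ are $\sigma$-independent in the sense of [PS], and yet (1) fails.

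### Small $B$ is not enough, and part 2 is sharp

Suspend a horseshoe with branches $(x,y)\mapsto(3x-e,(y+e)/3)$, $e\in\{0,2\}$, under the roof $\tau=1+x^2$. Then $U$ is the middle-third Cantor set. The holonomies are smooth, which gives (A), and self-similarity gives (C). For two pasts that differ in exactly one digit, however remote, $(\tau_\omega-\tau_{\omega'})(x,x')$ is a nonzero constant times $x-x'$. This gives (B) and weak mixing.

Let $0<\beta<\alpha<1$. For a rapidly increasing sequence of integers $n_j$, put
$$r_j=3^{-n_j},\qquad s_j=3^{\lfloor(1-\alpha)n_j\rfloor}.$$
Choose $\tau_j$ constant on the triadic pieces of length $r_j$, with values in $r_j\mathbb Z$ and $\|\tau-\tau_j\|_\infty\lesssim r_j$. Distinct pieces are at least $r_j$ apart. Hence $u_j=s_j(\tau-\tau_j)$ satisfies
$$|u_j(x)-u_j(x')|\lesssim r_j^{\alpha-1}\min(r_j,|x-x'|),\qquad\|u_j\|_{C^\beta}\lesssim r_j^{\alpha-\beta}.$$
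Summing separately over $r_j\le|x-x'|$ and $r_j>|x-x'|$ shows that $g=\sum_ju_j$ belongs to $C^\alpha$.

Set
$$w_j=\frac{2\pi}{s_jr_j}\asymp r_j^{-\alpha},\qquad b_j=w_j\sum_{l\le j}s_l\asymp r_j^{-1}.$$
The numbers $s_lr_l$ are decreasing powers of 3, so $w_js_l\tau_l$ takes values in $2\pi\mathbb Z$ for $l\le j$. Therefore
$$w_jg-b_j\tau\equiv w_j\sum_{l>j}u_l\pmod{2\pi}.$$
The right side tends to zero in $C^\beta$ if $n_j$ grows fast enough. Thus (15) holds with $w_j\asymp b_j^\alpha$.

For this $g$, the printed theorem fails for every $B>0$. In part 2 of the corrected theorem, the exponent $\alpha$ cannot be increased, and $\kappa$ cannot be taken arbitrarily large.
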